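\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Zp}{\mathbb{Z}_{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Rel}{\operatorname{Rel}}

\begin{document}

\title{A short proof that free metabelian pro-$p$ groups are finitely axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Call a member $G$ of a class $\mathcal{C}$ of groups \emph{finitely
axiomatizable} (\emph{FA}) in $\mathcal{C}$ if, up to isomorphism, it is the
only model in $\mathcal{C}$ of some first-order sentence. Nies, Segal and Tent
\cite{NST} asked whether non-abelian free pro-$p$ groups on finitely many
generators are FA among profinite groups. Segal \cite{M} settled the metabelian
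version of this question (see \cite{S2} for two further relatively free groups):

\begin{theorem}
\label{main}For every prime $p$ and every integer $d\geq2$, the free metabelian
pro-$p$ group on $d$ generators is FA in the class of all profinite groups.
\end{theorem}

His proof begins by axiomatizing certain wreath products. A normal form for the
derived group then attaches a wreath product section to each basis of the
group, and an intersection theorem for ideals shows that these sections
together detect every proper quotient. The finite axiomatizability theorem of
\cite{NST} for groups of finite rank is also needed.

The proof given here uses none of these steps. Its starting point is Segal's
separate argument for $d=2$ (\cite{M}, \S5). There the derived group is a free
module of rank one, so one can write down all solutions of a certain linear
equation; lifting solutions from a quotient then forces the kernel to be
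trivial. The new observation is that \emph{the solutions need not be known}.
The Artin--Rees lemma provides a first-order property of them which serves the
same purpose, for any finitely generated module (Lemma \ref{module}). As a
by-product we get

\begin{theorem}
\label{general}The pro-$p$ completion of any finitely generated metabelian
group is FA in the class of pro-$p$ groups.
\end{theorem}

Two other lemmas enter the proof of Theorem \ref{main}. Both are known, and both
are proved in full below. Apart from these we need only textbook results,
including the following facts about a pro-$p$ group $G$.

\begin{itemize}
\item[$\mathcal{F}$:] A subset that generates $G$ modulo $\overline{G^{p}G'}$
generates $G$ (\cite{DDMS}, Props.\ 1.9 and 1.13).

\item[$\mathcal{D}$:] If $t_{1},\ldots,t_{d}$ generate $G$, then $G'$ is closed
and consists of the products $[y_{1},t_{1}]\cdots[y_{d},t_{d}]$ with
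$y_{i}\in G$ (\cite{DDMS}, proof of Prop.\ 1.19).
\end{itemize}

Formulae are in the language of groups. For profinite groups, homomorphisms are
continuous and generation is topological. We write $[a,y]=a^{-1}a^{y}$, and
$S^{(k)}$ for the $k$th Cartesian power of $S$.

\section{Reduction to pro-$p$ groups}

If $B$ is a closed abelian normal subgroup of a profinite group $G$ and
$y\in G$, then $B^{p}=\{b^{p}\mid b\in B\}$ and $[B,y]=\{[b,y]\mid b\in B\}$
are closed subgroups. The following criterion is a version of \cite{S}, Lemmas
4.5 and 4.6, which play the same role in \cite{M}.

\begin{lemma}
\label{prop}Let $B$ be a closed abelian normal subgroup of a profinite group
$G$. Suppose that
\begin{gather}
\mathrm{C}_{G}(b)=B\quad\text{whenever }1\neq b\in B,\label{c1}\\
B^{p}[B,y]\neq B\quad\text{for every }y\in G,\label{c2}\\
\text{if }1\neq b\in B\text{ then }b\notin[B,y]\text{ for some }
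y\in G\smallsetminus B.\label{c3}
\end{gather}
Then $G$ is a pro-$p$ group.
\end{lemma}

\begin{proof}
Write $B$ additively, and let $B_{r}$ be its Sylow pro-$r$ subgroup. We claim
that \emph{if $y\notin B$ lies in a pro-$q$ subgroup of $G$, then
$B_{r}\leq[B,y]$ for each prime $r\neq q$.} For $v\in B_{r}$ consider the averages
\[
v_{k}=q^{-k}v(1+y+\cdots+y^{q^{k}-1}).
\]
In each finite continuous quotient of the module $B_{r}$ they are eventually
constant and fixed by $y$, since $y^{q^{k}}\rightarrow1$. So they converge to a
fixed point of $y$, which is $0$ by (\ref{c1}). Every $v-v_{k}$ lies in the
closed subgroup $B_{r}(y-1)$, hence so does $v$, as claimed.

If for some $q\neq p$ a Sylow pro-$q$ subgroup of $G$ contained an element
$y\notin B$, we would have $B=pB+B_{p}\leq pB+[B,y]$, against (\ref{c2}). Thus
$G=BS$ where $S$ is a Sylow pro-$p$ subgroup. Each $y\notin B$ now acts on $B$
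like an element of $S\smallsetminus B$, so the claim and (\ref{c3}) give
$B_{r}=0$ for all $r\neq p$.
\end{proof}

\noindent\textbf{Remark.} If $G$ is pro-$p$ and $B\neq1$ has infinite index,
then (\ref{c2}) and (\ref{c3}) are automatic. Indeed, given $1\neq b\in B$,
choose an open normal subgroup $U$ of $G$ not containing $b$. Then $BU/U$ is a
non-trivial normal subgroup of a finite $p$-group, so it has a quotient of
order $p$ on which $G$ acts trivially; this gives (\ref{c2}). For (\ref{c3})
take any $y\in U\smallsetminus B$.

\section{A module lemma}

Let $X$ be the free abelian pro-$p$ group on $x_{1},\ldots,x_{d}$, and put
\[
R=\Zp[[X]],\qquad\xi_{0}=p,\qquad\xi_{i}=x_{i}-1\quad(1\leq i\leq d).
\]
Then $R$ is the power series ring $\Zp[[\xi_{1},\ldots,\xi_{d}]]$ (\cite{DDMS},
Thm.\ 7.20). It is therefore a Noetherian local domain, and its maximal ideal
$\mm=\xi_{0}R+\cdots+\xi_{d}R$ has index $p$. In particular $M/M\mm^{k}$ is
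finite for every finitely generated $R$-module $M$ and every $k$.

For an $R$-module $M$, let $\Rel(M)$ be the kernel of the homomorphism
\[
\sigma:M^{(d+1)}\rightarrow M,\qquad
(a_{0},\ldots,a_{d})\longmapsto a_{0}\xi_{0}+\cdots+a_{d}\xi_{d}.
\]
For $n\geq1$ consider the condition
\begin{equation}
\Rel(M\mm^{n})\subseteq\Rel(M)\mm. \tag{$\ast_{n}$}
\end{equation}

\begin{lemma}
\label{module}Let $M$ be a finitely generated $R$-module.

\emph{(i)} $M$ satisfies $(\ast_{n})$ for some $n$.

\emph{(ii)} If a quotient module $N=M/K$ satisfies $(\ast_{n})$ and
$|N:N\mm^{n+1}|=|M:M\mm^{n+1}|$, then $K=0$.
\end{lemma}

\begin{proof}
(i) The Artin--Rees lemma (\cite{AM}, Cor.\ 10.10) says that a submodule $Z$ of
a finitely generated module $E$ satisfies
$Z\cap E\mm^{n}=(Z\cap E\mm^{n-1})\mm$ for all large $n$. Take $E=M^{(d+1)}$
and $Z=\Rel(M)$, noting that $Z\cap E\mm^{n}=\Rel(M\mm^{n})$.

(ii) The equality of indices gives $K\leq M\mm^{n+1}$. Let $L\leq M^{(d+1)}$ be
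the inverse image of $K$ under $\sigma$, so that $\Rel(N)=L/K^{(d+1)}$. Any
$w\in K$ can be written as $w=\mathbf{a}\sigma$ with all entries of
$\mathbf{a}$ in $M\mm^{n}$. The image of $\mathbf{a}$ in $N^{(d+1)}$ then lies
in $\Rel(N\mm^{n})\subseteq\Rel(N)\mm$, that is,
\[
\mathbf{a}\in L\mm+K^{(d+1)}.
\]
Since $\sigma$ maps both summands into $K\mm$, we have $w\in K\mm$. Thus
$K=K\mm$, and $K=0$ by Nakayama's lemma.
\end{proof}

The elements of $\Rel(M)$ are the $1$-cycles of a Koszul complex. Applying
Artin--Rees to cycles, as in (i), is a familiar device in local algebra; see for
example \cite{L}.

\section{Free metabelian groups\label{free}}

Let $F$ be the free metabelian pro-$p$ group on $g_{1},\ldots,g_{d}$, where
$d\geq2$. Put $A=F'$, and identify $F/A$ with $X$ by $g_{i}A=x_{i}$.
Conjugation makes $A$ an $R$-module. It is generated by the finitely many
elements $[g_{i},g_{j}]$, because the submodule they span is a compact normal
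subgroup with abelian quotient. Also $A\neq1$, as $F$ maps onto
$C_{p}\wr C_{p}$.

We need one more fact about $F$. It is a well-known consequence of the pro-$p$
Magnus embedding \cite{R}, and the classical wreath product argument proves it
directly.

\begin{lemma}
\label{cent}If $1\neq a\in A$ then $\mathrm{C}_{F}(a)=A$.
\end{lemma}

\begin{proof}
Choose a finite continuous quotient $E$ of $F$ in which $a$ survives, and put
$Q=E/E'$, a quotient of $X$. By the Kaloujnine--Krasner theorem \cite{KK}, $E$
embeds in $E'\wr Q=V\rtimes Q$, compatibly with the projections onto $Q$. Let
$\phi:F\rightarrow V\rtimes Q$ be the resulting homomorphism.

The base group $V$ is a finite $R$-module, hence an image of some $R^{(m)}$. So
$V\rtimes Q$ is an image of the metabelian pro-$p$ group $W=R^{(m)}\rtimes X$,
and each $g_{i}\phi$ lifts to an element $v_{i}x_{i}$ with $v_{i}\in R^{(m)}$.
As $F$ is free, $g_{i}\mapsto v_{i}x_{i}$ defines a homomorphism
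$\psi:F\rightarrow W$ lifting $\phi$. Then $a\psi$ is a non-zero element of
$R^{(m)}$. If $y\in F$ has image $x\neq1$ in $X$, then
$[a,y]\psi=(a\psi)(x-1)\neq0$, since $R$ is a domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{module}(i) we may fix $n$ such that $A$ satisfies $(\ast_{n})$.
Put $s=|A:A\mm^{n+1}|$. Given elements $t_{1},\ldots,t_{d}$ of a group $G$, set
\[
B=\{[y_{1},t_{1}]\cdots[y_{d},t_{d}]\mid y_{1},\ldots,y_{d}\in G\},
\]
and let $\Psi(\mathbf{t})$ be the conjunction of the following statements.

\begin{itemize}
\item[(a)] $B$ is an abelian subgroup containing every commutator of $G$.

\item[(b)] Conditions (\ref{c1}), (\ref{c2}) and (\ref{c3}) hold.

\item[(c)] Every element of $G$ has the form
$t_{1}^{e_{1}}\cdots t_{d}^{e_{d}}y^{p}b$ with $0\leq e_{i}<p$, $y\in G$ and
$b\in B$.

\item[(d)] $|B:B\mm^{n+1}|=s$ and $\Rel(B\mm^{n})\subseteq\Rel(B)\mm$.
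\end{itemize}

The first three are visibly first-order. To read (d) as a formula, note that
(a) makes $B=G'$ an abelian normal subgroup, on which we have the endomorphisms
\[
b\xi_{0}=b^{p},\qquad b\xi_{i}=[b,t_{i}]\quad(1\leq i\leq d).
\]
Use these to define $\sigma$ and $\Rel$, and for a subgroup $S$ of $B$ or of
$B^{(d+1)}$ let $S\mm$ mean $S\xi_{0}+\cdots+S\xi_{d}$. If $S$ is definable then
so is $S\mm$. Since $n$ and $s$ are fixed integers, (d) is first-order too.

We have $F\models\Psi(\mathbf{g})$. Indeed $B=A$ by $\mathcal{D}$, which gives
(a) and (c); (b) follows from Lemma \ref{cent} and the Remark; and (d) holds by
the choice of $n$ and $s$.

Conversely, let $G$ be a profinite group with $G\models\Psi(\mathbf{t})$. The
subgroup $B$ is closed, being a continuous image of $G^{(d)}$. By (a), (b) and
Lemma \ref{prop}, $G$ is a metabelian pro-$p$ group, and by (c) and
$\mathcal{F}$ it is generated by $t_{1},\ldots,t_{d}$. Hence
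$g_{i}\mapsto t_{i}$ defines an epimorphism $\theta:F\rightarrow G$, with
$A\theta=B$.

Now $K=A\cap\ker\theta$ is an $R$-submodule of $A$, and $\theta$ induces an
isomorphism $A/K\rightarrow B$ that respects each $\xi_{i}$. By (d) and Lemma
\ref{module}(ii), $K$ is trivial. As $[A,\ker\theta]\leq K$, Lemma \ref{cent}
shows that $\ker\theta\leq A$, and so $\ker\theta=K=1$.

Thus $F$ is, up to topological isomorphism, the only profinite model of the
sentence $\exists\mathbf{t}\,\Psi(\mathbf{t})$.
\end{proof}

\section{Other metabelian groups}

Lemma \ref{module} assumes nothing about the structure of $M$, so the same
argument applies more widely. This section is not needed for Theorem \ref{main}.

\medskip

\begin{proof}[Proof of Theorem \ref{general}]
Let $P$ be the pro-$p$ completion of a metabelian group on $d\geq2$ generators.
Finitely generated metabelian groups satisfy the maximal condition on normal
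subgroups \cite{H}, so $P$ is the quotient of $F$ by the closed normal closure
of finitely many ordinary words $w_{1}(\mathbf{g}),\ldots,w_{k}(\mathbf{g})$.
Both $P'$ and $P/P'$ are finitely generated $R$-modules, with $X$ acting
trivially on the second. Choose $n$ and $s$ for each of them as we did for $A$.

Take the conjunction of (a), (c), the equations $w_{j}(\mathbf{t})=1$, and two
copies of (d): one for $B$, with the integers belonging to $P'$, and one for
$G/B$, with those belonging to $P/P'$. The given generators of $P$ satisfy this
formula. If a tuple $\mathbf{t}$ in a pro-$p$ group $G$ satisfies it, there is
an epimorphism $P\rightarrow G$ sending these generators to $\mathbf{t}$. By
Lemma \ref{module}(ii) the induced maps $P'\rightarrow B$ and
$P/P'\rightarrow G/B$ are injective, so $P\cong G$.
\end{proof}

This also recovers Theorem 2 of \cite{M}.

\begin{corollary}
For all $m,d\geq1$, the pro-$p$ wreath product $W=R^{(m)}\rtimes X$ of
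$\Zp^{(m)}$ by $\Zp^{(d)}$ is FA in the class of all profinite groups.
\end{corollary}

\begin{proof}
As $W$ is the pro-$p$ completion of $\mathbb{Z}^{(m)}\wr\mathbb{Z}^{(d)}$, it
is FA among pro-$p$ groups. Since $R$ is a domain, $R^{(m)}$ is the centralizer
of each of its non-zero elements. By the Remark, $W$ therefore satisfies the
sentence saying that the centralizer of some element is an abelian normal
subgroup with properties (\ref{c1})--(\ref{c3}). By Lemma \ref{prop}, every
profinite model of this sentence is pro-$p$.
\end{proof}

\end{document}
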